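# Energy and lifetime of the gas-like state of attractive quasi-one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous three-dimensional (3d) treatment of the gas-like state of $N$ tightly confined bosons with an attractive short-range interaction. No nodal constraint is imposed, and recombination into clusters is fully included. Let $a_\rho$ and $\omega_\rho$ be the transverse oscillator length and frequency, and $a$ the exact 1d scattering length. For every fixed $N$ we prove that i) in a harmonic trap of aspect ratio $\lambda$, at fixed finite $a$, the state has the energy of trapped hard rods up to $O(\lambda^{5/2})\hbar\omega_\rho$; ii) it survives for a time of order $\lambda^{-2}/\omega_\rho$, and for most depths of the potential for a time of order $\lambda^{-4}/\omega_\rho$; iii) on a ring of density $n$, two-body scattering determines its energy through relative order $(na_\rho)^5$; and iv) on the ring it is long-lived at every value of the gas parameter $na$ once $na_\rho$ is small, so that there is no critical gas parameter.

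## I. Introduction

Tight transverse confinement turns a 3d scattering length $a_{3d}$ into a 1d coupling constant that can be tuned through infinity [1]. Beyond this point the lowest gas-like state is highly excited, and lies above many states that contain molecules or larger clusters.

Astrakharchik, Blume, Giorgini and Granger [2] studied this state by quantum Monte Carlo methods. For two and ten trapped atoms, their 3d energies followed the 1d contact model, from the Tonks-Girardeau (TG) point to a hard-rod-like regime at $|a_{3d}|=\infty$. A variational 1d calculation suggested collapse at $na\simeq0.35$. Their many-body 3d calculations use fixed nodes, which exclude decay. They left open whether the stability analysis holds in 3d, with three-body recombination included.

The state, now called the super-TG gas [3], has since been observed [4]. In the homogeneous 1d contact model it is a Bethe eigenstate [5–7], and trapped 1d few-body spectra have been computed [8]. The Bethe state is protected by integrability, which a waveguide or a finite range destroys [9–12]. The resulting recombination has been studied in few-body scattering theory and through local correlations. Both predict a suppression by the sixth power of the momentum [13,14].

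To our knowledge, rigorous results in the strongly correlated regime have required repulsion. References [15,16] derive the Lieb-Liniger model [17] from 3d for $a_{3d}\ll a_\rho$. Reference [18] obtains the first hard-rod correction for repulsive potentials in strictly one dimension. These proofs use the variational principle, which does not single out the state considered here.

In this paper we construct the gas-like state of the full 3d Hamiltonian and bound its decay, for a class of potentials that includes the one used in Ref. [2]. The particle number $N\ge3$ is arbitrary but fixed, and the small parameter is the ratio of $a_\rho$ to the length of the cloud.

Section II treats two bosons. Section III defines the $N$-body problem and states the two theorems. Section IV constructs the trial wave functions, Sec. V evaluates their energy, and Sec. VI proves the lifetime bound. Section VII concludes.

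## II. Two bosons in a waveguide

We set $\hbar=m=\omega_\rho=1$ and write $\mathbf r=(x,z)$ with $x\in\mathbb R^2$, and $\langle x\rangle=1+|x|$. The interaction is $-s\,v(r)$, where $s\ge0$ is the well depth. The shape $v\not\equiv0$ is continuous and radial, with $0\le v\le Ce^{-4\kappa r}$ for some $0<\kappa\le1/4$. Reference [2] uses $v=\cosh^{-2}(r/r_0)$. Constants $C,c>0$ may depend on $N$, $v$ and the range of depths considered.

All wave functions are divided by the transverse ground state, whose square is put into the measure. The transverse zero-point energy is subtracted. The relative Hamiltonian is then

$$h=-\partial_z^2+A-sv,\qquad A=-\Delta_x+x\cdot\nabla_x. \tag{1}$$

The spectrum of $A$ is $0,1,2,\dots$. The projection $\Pi$ onto its kernel is the average with weight $e^{-|x|^2/2}/2\pi$.

**Lemma 1.** There is a discrete set $\mathcal E\ni0$ of exceptional depths with the following property. In the two cases below, and for complex $|q|\le q_0$ with $q_0$ small, the equation $hf=q^2f$ has a solution

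$$f=\alpha\cos qz+\beta\,\frac{\sin q|z|}{q}+u,\qquad |u|+|\nabla u|\le C\eta\langle x\rangle e^{-2\kappa|z|}. \tag{2}$$

It is even in $z$, radial in $x$, holomorphic in $(q^2,s)$, and real for real arguments.

- *Regular case:* $s$ lies in a complex neighborhood of a depth $s_0\notin\mathcal E$. Here $\eta=1$ and $\beta=1$.
- *Weak case:* $s>0$ is small. Here $\eta=s$ and $\alpha=1$, and $\beta/s$ is holomorphic and negative at $q=s=0$.

*Proof.* Let $X$ be the space of continuous functions $J$ with the stated symmetries and finite norm $\sup e^{2\kappa|z|}|J|$. Put

$$B_qJ=\int_0^\infty e^{t(q^2+\partial_z^2)}(e^{-tA}-\Pi)J\,dt-\int_{|z|}^\infty\frac{\sin q(z'-|z|)}{q}\,\Pi J(z')\,dz'. \tag{3}$$

Mehler's formula bounds $(e^{-tA}-\Pi)J$ by $Ce^{-t}\langle x\rangle\sup_x|J|$. The heat kernel enlarges $e^{-2\kappa|z|}$ by at most a factor $2e^{4\kappa^2t}$. A gradient costs a further factor $C(1+t^{-1/2})$. Hence, for $q_0\le\kappa/8N$,

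$$|B_qJ|+|\nabla B_qJ|\le C\|J\|_X\langle x\rangle e^{-2\kappa|z|}.$$

In particular, $vB_q$ is compact on $X$.

The function (2) with $u=B_qJ$ solves the equation if

$$\beta=-\int_0^\infty\cos(qz)\,\Pi J\,dz,\qquad J=svf. \tag{4}$$

The first condition cancels the kink at $z=0$. For $\beta=1$, Eq. (4) is a holomorphic Fredholm system of index zero for $(\alpha,J)$. Let $\mathcal E$ be the set of depths at which it has a kernel at $q=0$.

For $s<0$, a kernel element satisfies $\int(|\nabla f|^2+|s|v|f|^2)=0$ and so vanishes. The analytic Fredholm theorem therefore shows that $\mathcal E$ is discrete, and inversion gives the regular case.

For $\alpha=1$ and small $s$, a Neumann series solves Eq. (4). It gives $J=O(s)$, and $\beta=-s\int_0^\infty\Pi v\,dz+O(s^2)$ at $q=0$. ∎

We define the 1d scattering length and the phase shift by

$$a(q)=-\alpha/\beta,\qquad a=a(0),\qquad \theta(q)=\arctan[q\,a(q)]. \tag{5}$$

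In both cases $|a(q)-a|\le C(1+|a|)|q|^2$ and $1/\eta\le C(1+|a|)$. In the regular case we multiply $f$ by $\cos\theta$, so that from now on $\beta=\cos\theta$ and $q\alpha=-\sin\theta$.

At an exceptional depth, either $a$ is infinite or a pair bound state lies exactly at threshold. For zero range, $a=1.0326-1/a_{3d}$ [1]. The TG point ($a=0$) and the unitary point ($a\approx1.03$) thus fall under the regular case, barring an accidental threshold state. The weak case describes $a_{3d}\to0^-$, where $a\to+\infty$.

## III. N bosons in a trap and on a ring

The Hamiltonian acts on symmetric functions and reads

$$H=T-sU,\qquad U=\sum_{j<l}v(r_{jl}),\qquad T=\sum_j\Big(-\tfrac12\Delta_j+x_j\cdot\nabla_{x_j}+\tfrac12\lambda^2z_j^2\Big). \tag{6}$$

For the *trap*, $z_j\in\mathbb R$ and the small parameter is $\varepsilon=\sqrt\lambda$. For the *ring*, $\lambda=0$, the $z_j$ have period $L$, and distances are taken to the nearest image. There $\varepsilon=1/L$ and $n=N/L$.

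Let $\Omega$ be the normalized TG ground state [19], with no transverse excitation. Its energy $E_{TG}$ is $\lambda N^2/2$ in the trap and $\pi^2N(N^2-1)/6L^2$ on the ring. We write $I_j=j-(N+1)/2$.

For trapped hard rods of length $a$, the usual shift $y_j=z_j-I_ja$ of the ordered coordinates gives

$$H_{HR}=\sum_j\Big(-\tfrac12\partial_j^2+\tfrac12\lambda^2y_j^2\Big)+\tfrac12\lambda^2a\sum_{j<l}|y_{jl}|+\tfrac1{24}\lambda^2a^2N(N^2-1), \tag{7}$$

acting on antisymmetric functions. For small $\varepsilon|a|$, its ground state $F$ and energy $E_{HR}$ continue holomorphically to negative and complex $a$.

On the ring we use Sutherland's asymptotic Bethe equations [20] with the exact phase shift:

$$k_jL=2\pi I_j+2\sum_l\theta(q_{jl}),\qquad q_{jl}=\tfrac12(k_j-k_l),\qquad E_B=\tfrac12\sum_jk_j^2. \tag{8}$$

Replacing $a(q)$ by $a$ gives the gas-like state $\Psi_{1d}$ of the contact model with coupling $-2/a$, and its energy $E_{1d}$. For $z_1<\dots<z_N$,

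$$\Psi_{1d}\propto\sum_P\operatorname{sgn}P\;e^{ik_P\cdot z}\prod_{j<l}(1+ia\,q_{Pj,Pl}). \tag{9}$$

**Lemma 2.** For small $\varepsilon$, Eq. (8) has a solution with $|k_j|\le2\pi n$ and $|k_j-k_l|\ge\pi/L$ for $j\ne l$. It differs from the contact-model solution by $O(\varepsilon^4(1+|a|))$. In the regular case it is holomorphic in $s$, and $k_j=2\pi I_j/L+O(\varepsilon^2)$.

*Proof.* Divide Eq. (8) by $L$ and view it as a fixed-point problem. The Jacobian of the map is $1/L$ times the Laplacian of the complete graph with weights $\theta'(q_{jl})$. In the regular case, the map is thus a contraction with constant $O(\varepsilon)$ on the complex polydisc $|k_j|\le2\pi n$.

In the weak case, $0<\theta'\le(1+C\varepsilon^2)\,a/(1+q^2a^2)$. The map therefore preserves the convex set

$$\{k_{j+1}-k_j\ge2\pi/L,\ |k_j|\le2\pi n\}.$$

On this set, up to the factor $1+C\varepsilon^2$, the weights are at most $K_{j-l}$, where $K_m=a/(1+\pi^2m^2a^2/L^2)$. Extend vectors by zero to $\mathbb Z$ and take Fourier transforms. The Laplacian is then bounded by

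$$\max_\vartheta\sum_{m\in\mathbb Z}K_m(1-\cos m\vartheta)=L\tanh(L/2a).$$

It is also bounded by $Na$. The contraction constant is thus at most $(1+C\varepsilon^2)\max(\frac12,\tanh N)<1$, uniformly in $a$.

The same argument applies to the contact model. The two maps differ by $O(\varepsilon^4(1+|a|))$, and hence so do their fixed points. ∎

For a normalized state $\Psi$ with mean energy $E$, we measure the decay up to time $t$ by

$$\Delta(t)=\max_{0\le t'\le t}\big\|e^{-it'H}\Psi-e^{-it'E}\Psi\big\|^2. \tag{10}$$

Duhamel's formula gives $\Delta(t)\le t^2\|(H-E)\Psi\|^2$. Below, $I$ is any compact interval of depths disjoint from $\mathcal E$.

**Theorem 1 (trap).** For small $\lambda$ and every $s\in I$ there is a normalized state $\Psi$, with mean energy $E$, such that

$$\|\Psi-\Omega\|\le C\lambda^{1/2},\qquad |E-E_{HR}|\le C\lambda^{5/2},\qquad \|(H-E)\Psi\|\le C\lambda^2. \tag{11}$$

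Moreover, for all $t>0$ and $0<\delta<1$,

$$\operatorname{meas}\{s\in I:\Delta(t)>\delta\}\le C\lambda^4t/\delta. \tag{12}$$

**Theorem 2 (ring).** (a) Fix any $\gamma>0$ and a compact set $S$ of depths with $S\cap\mathcal E\subset\{0\}$. For small $n$ and every $s\in S\setminus\{0\}$ with $n|a|\le\gamma$, there is a normalized state $\Psi$ with

$$\|\Psi-\Psi_{1d}\|\le Cn^{3/2},\qquad \|(H-E_B)\Psi\|\le Cn^4(1+|a|). \tag{13}$$

Also $|E_B-E_{1d}|\le Cn^5(1+|a|)$. The constants may depend on $\gamma$.

(b) For $s\in I$, the mean energy of $\Psi$ is $E=E_B+O(n^8)$. For all $t>0$ and $0<\delta<1$,

$$\operatorname{meas}\{s\in I:\Delta(t)>\delta\}\le Cn^8t/\delta. \tag{14}$$

## IV. Trial wave functions

### A. Product of two-body solutions

We attach a product of pair factors to each plane wave of a Bethe state. Products of exact two-body solutions are familiar from three-body Coulomb scattering [21].

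Choose a smooth odd function $\sigma(z)$ equal to $\operatorname{sgn}z$ for $|z|\ge1$, and write

$$f=\alpha\cos qz+\beta\sigma(z)\frac{\sin qz}{q}+\tilde u.$$

Then $\tilde u$ obeys the same bound as $u$. Define

$$g_q=\beta\sigma(z)+iq\alpha+iq\,e^{-iqz}\tilde u,\qquad w_q=e^{-iqz}(h-q^2)e^{iqz}g_q. \tag{15}$$

Since $e^{iqz}g_q-e^{-iqz}g_{-q}=2iqf$, we have

$$e^{iqz}w_q=e^{-iqz}w_{-q}. \tag{16}$$

We also have $g_{-q}(-\mathbf r)=-g_q(\mathbf r)$. As $z\to\pm\infty$, $g_q$ tends to $G_\pm=iq\alpha\pm\beta$, and

$$|g_q-G_{\operatorname{sgn}z}|+|\nabla g_q|+|w_q|\le C\eta\langle x\rangle e^{-\kappa|z|}. \tag{17}$$

To bound $w_q$, eliminate $(h-q^2)\tilde u$ using $(h-q^2)f=0$. Each remaining term contains $\beta\sigma'$, $\beta\sigma''$ or $sv$.

Let $\mathcal G=\prod_{j<l}g_{q_{jl}}(\mathbf r_{jl})$ and $\Theta=e^{ik\cdot z}\mathcal G$. Antisymmetrizing $\Theta$ in the momenta gives a function that is symmetric in the positions. If $H_0$ denotes $H$ without the axial trap, the product rule gives

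$$(H_0-\tfrac12k^2)\Theta=e^{ik\cdot z}\Big[\sum_{j<l}w_{jl}{\prod}'g-\sum_j\sum_{\substack{l<m\\ l,m\ne j}}\nabla_jg_{jl}\cdot\nabla_jg_{jm}{\prod}'g\Big]. \tag{18}$$

Here $\prod'$ runs over the remaining pairs, and each pair factor is taken with its smaller index first. The states built below are locally $H^2$, and both $\Psi$ and $H\Psi$ are square integrable. They therefore lie in the domain of $H$.

Order the particles so that $z_1<\dots<z_N$. In $\Theta$ and in Eq. (18), write each undifferentiated factor as $G_-+(g-G_-)$ and multiply out. We call the factors $g-G_-$, $\nabla g$ and $w$ *links*. A link $jl$ covers the indices $j,\dots,l$. Merging overlapping ranges divides the particles into *blocks* of consecutive indices. The expansion has three properties.

1. The product of all factors joining different blocks is symmetric in the momenta within each block, because all these factors are $G_-$.

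2. The lengths $|z_{jl}|$ of the links in a block add up to at least the length of the block.

3. After antisymmetrization, each surviving term of Eq. (18) has a block of at least three particles that carries two factors of order $\eta$.

Property 3 is clear if some block has two links. Otherwise, one block has $w_{jl}$ as its only link. Write its other factors as $G_-=iq+O(\eta)$. The product of the terms $iq$ is proportional to the Vandermonde determinant of the block divided by $q_{jl}$. It is therefore symmetric under $k_j\leftrightarrow k_l$, and its contribution cancels by Eq. (16). A remainder exists only if the block has at least three particles, and it carries a second factor $\eta$.

We denote by $D(z)$ the length of the shortest axial interval containing three particles. By properties 2 and 3, the residual decays exponentially in $D$.

### B. Ring

Multiply $\tilde u$ and $v$ by a smooth even cutoff that equals one for $|z|\le L/4N$ and zero for $|z|\ge L/2N$. This changes $H$ and Eq. (16) by $O(e^{-cL})$. Extend $g$ by $g(z+L)=(G_+/G_-)\,g(z)$.

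Since $G_+/G_-=-e^{-2i\theta}$, Eq. (8) makes each $\Theta(k_P)$ periodic. Put

$$\Psi=L^{-N/2}\eta^{-N(N-1)/2}\sum_P\operatorname{sgn}P\;\Theta(k_P). \tag{19}$$

To estimate $\Psi$ at a given configuration, cut the ring at the largest gap. This gap is at least $L/N$, so no periodic images contribute and Sec. IV A applies. The assumption $n|a|\le\gamma$ gives $\varepsilon\le C\eta$. Hence $c\eta\le|G_\pm|\le C\eta$ at the Bethe momenta.

Where all gaps exceed $L/2N$, the links vanish. There $L^{N/2}\Psi$ is a sum of plane waves whose coefficients have modulus bounded above and below. In the variables $z/L$, the frequencies are bounded and uniformly separated, by Lemma 2. Distinct plane waves are linearly independent on any open set, so compactness gives $\|\Psi\|\ge c$.

Now consider a block with $b$ particles, length $\ell$, and $p$ factors of order $\eta$. Factor out $e^{iKz_*}$, where $K$ is the total momentum of the block and $z_*$ is its first coordinate. This factor is bounded and symmetric in the block momenta. The rest of the block factor is holomorphic for $|k_j|\le q_0$. Since $Nq_0\le\kappa/8$, it is bounded there by $C\eta^p\langle x\rangle^Ce^{-\kappa\ell/2}$.

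By property 1, we may antisymmetrize the block separately. The result is divisible by the Vandermonde determinant, so it vanishes to order $b(b-1)/2$ at $k=0$. Apply Schwarz's lemma at $|k_j|\le C\varepsilon$ and include the normalization in Eq. (19). The block then contributes at most

$$C\,(\varepsilon/\eta)^{b(b-1)/2}\,\eta^p\langle x\rangle^Ce^{-\kappa\ell/2}.$$

Property 3 now gives

$$(H-E_B)\Psi=R_3+O(e^{-cL}),\qquad |R_3|\le CL^{-N/2}\,\frac{\varepsilon^3}{\eta}\,\langle x\rangle^Ce^{-\kappa D/2}. \tag{20}$$

Remainders of this kind are meant in norm. Powers of $\langle x\rangle$ are integrable against the Gaussian weight, and $\int e^{-cD}d^Nz\le CL^{N-2}$. Therefore

$$\|e^{\kappa D/4}R_3\|\le C\varepsilon^4/\eta.$$

In $\Psi$ itself, a term with links is bounded by $CL^{-N/2}\varepsilon\langle x\rangle^Ce^{-\kappa|z_{jl}|/2}$ for some pair, so its norm is $O(\varepsilon^{3/2})$. The term without links is proportional to Eq. (9) with $a(q)$ in place of $a$. By Lemma 2, it differs from a multiple of $\Psi_{1d}$ by $O(\varepsilon^3(1+|a|))=O(\varepsilon^2)$. Lemma 2 also bounds $E_B-E_{1d}$. Finitely many neighborhoods from Lemma 1 cover $S$, so Theorem 2(a) follows after normalization.

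In the regular case these bounds also hold for complex $s$, because $L\operatorname{Im}k_j=O(\varepsilon)$. After multiplication by a fixed constant, $\Psi=\Omega+O(\varepsilon)$.

In this case we also need $\Psi$ near triple encounters. Treat $e^{-\kappa D/4}$ as an extra link spanning the closest triple. The block estimate then gives

$$e^{-\kappa D/4}|\Psi|\le CL^{-N/2}\varepsilon^3\langle x\rangle^C.$$

If the cut splits that triple, then $D\ge L/N$ and the bound is immediate. Combining this with Eq. (20) gives $\langle\Psi,R_3\rangle=O(\varepsilon^8)$.

### C. Harmonic trap

Here only the regular case occurs, so $G_\pm=\pm e^{\mp i\theta}$.

We first estimate the hard-rod state $F$. In the variables $\varepsilon y$, it is an eigenfunction of a fixed oscillator perturbed by $\frac12\varepsilon a\sum|y_{jl}|$. Weighted energy estimates and interior elliptic estimates show that it is $C^{1,1/2}$, with local norms that decay faster than any power, uniformly in $\varepsilon$.

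Since $F$ vanishes at $y_{jl}=0$, the product $|y_{jl}|F$ is also $C^{1,1/2}$. Schauder estimates then give the same uniform bounds for $F$ in $C^{3,1/2}$. By antisymmetry, $F$ vanishes linearly at pair encounters and cubically at triple encounters. Undoing the scaling, we obtain for $|\mu|\le2$

$$\begin{aligned}&\|\langle y_{jl}\rangle^{-2}F\|\le C\varepsilon^{3/2},&&\|\langle D\rangle^{-5}F\|\le C\varepsilon^4,\\&\|\partial^\mu F\|\le C\varepsilon^{|\mu|},&&\|\partial^\mu(y_jF)\|\le C\varepsilon^{|\mu|-1}.\end{aligned} \tag{21}$$

For a symbol $b(k;\mathbf r_1,\dots,\mathbf r_N)$ supported in $|k|\le q_0/2$, put

$$\operatorname{Op}(b)F=(2\pi)^{-N/2}\int e^{ik\cdot z}\,b\,\hat F(k)\,dk.$$

Suppose that each $k$-derivative of $b$ is bounded by a constant times $\langle x\rangle^C\langle d(z)\rangle^{-p}$, where $d$ is $0$, $z_{jl}$ or $D$. Integration by parts bounds the kernel by $C_M\langle x\rangle^C\langle d(z)\rangle^{-p}\langle z-y\rangle^{-M}$ for every $M$. Since $d$ is Lipschitz, Young's inequality gives

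$$\|\operatorname{Op}(b)F\|\le C\|\langle d\rangle^{-p}F\|. \tag{22}$$

If $b$ vanishes to first or second order at $k=0$, Taylor's formula moves that many derivatives onto $F$. All $k$-derivatives of the links obey Eq. (17), by Cauchy's estimates.

Let $\chi(k)$ be a smooth symmetric cutoff, supported in $|k|\le q_0/2$ and equal to one near zero. Set

$$B=\chi\mathcal G,\qquad \Psi=\operatorname{Op}(B)F.$$

Since $\hat F$ is antisymmetric, $\Psi$ is symmetric. The link-free part of $B$ equals $\prod\operatorname{sgn}z_{jl}$ at $k=0$, and $F$ differs from its value at $a=0$ by $O(\varepsilon)$. Equations (21) and (22) thus give $\Psi=\Omega+O(\varepsilon)$, up to a fixed sign.

Properties 2 and 3, together with the same two equations, give

$$H_0\Psi=\operatorname{Op}(B)(-\tfrac12\Delta F)+R_3,\qquad \|e^{\kappa D/4}R_3\|+\|e^{-\kappa D/4}\Psi\|\le C\varepsilon^4.$$

For the trap potential, integration by parts in $k$ gives

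$$\sum_jz_j^2\,\Psi=\operatorname{Op}(B)\Big(\sum_jy_j^2F\Big)+2\sum_j\operatorname{Op}(i\partial_{k_j}B)(y_jF)-\operatorname{Op}(\Delta_kB)F. \tag{23}$$

We have $i\partial_qg=\operatorname{sgn}(z)\,\theta'(q)\,g$ plus a term obeying Eq. (17), and $\theta'=a+O(q^2)$. The middle term of Eq. (23) is therefore

$$a\sum_{j<l}\operatorname{sgn}(z_{jl})\operatorname{Op}(B)(y_{jl}F)+O(\varepsilon).$$

Indeed, the link terms are $O(\varepsilon^{3/2})$. The terms containing $O(q^2)$ or $\partial\chi$ are bounded by second derivatives of $y_jF$, which are $O(\varepsilon)$.

Next replace $\operatorname{sgn}z_{jl}$ by $\operatorname{sgn}y_{jl}$ under the integral defining the operator. The two signs differ only if $|y_{jl}|\le2|z-y|$. By the decay of the kernel, the error is at most $C\|\langle y_{jl}\rangle^{-2}F\|=O(\varepsilon^{3/2})$. The middle term thus equals $a\operatorname{Op}(B)(\sum_{j<l}|y_{jl}|F)+O(\varepsilon)$.

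The link-free part of $-\Delta_k\mathcal G$ equals that of $\mathcal G$ times $a^2\sum_jI_j^2+O(|k|)$. The last term of Eq. (23) is therefore $\frac1{12}a^2N(N^2-1)\Psi+O(\varepsilon)$.

Multiplied by $\lambda^2/2=\varepsilon^4/2$, the three terms reproduce the potential in Eq. (7). We conclude that

$$(H-E_{HR})\Psi=R_3+O(\varepsilon^5),\qquad \langle\Psi,R_3\rangle=O(\varepsilon^8). \tag{24}$$

All these bounds hold uniformly for complex $s$ near $s_0$.

## V. Energetics

### A. Harmonic trap

Equation (24) proves Eq. (11). First-order perturbation theory in Eq. (7) then gives

$$E=\frac{\lambda N^2}{2}+\frac{\lambda^2a}{2}\sum_{j<l}\langle\Omega,|z_{jl}|\,\Omega\rangle+O(\lambda^2). \tag{25}$$

For comparison, the large-$N$ TG density is a semicircle of radius $\sqrt{2N/\lambda}$. The mean distance between two points drawn from it is $256/45\pi^2$ times this radius. The relative correction in Eq. (25) then becomes $(128\sqrt2/45\pi^2)\sqrt{N\lambda}\,a$, which is the local-density result of Ref. [2]. Theorem 1 establishes the finite-$N$ version in 3d, and shows that the next hard-rod term is correct as well.

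### B. Ring

Section IV B gives $E=E_B+O(n^8)$ for $s\in I$. To expand $E_B$, write $\theta=aq+\theta_3q^3+\theta_5q^5+\dots$, and put $L'=L-Na$ and $p_j=2\pi I_j/L'$. Since $\sum_jk_j=0$, Eq. (8) gives

$$k_j=p_j+\frac1{L'}\sum_l\Big[\frac{\theta_3}{4}(p_j-p_l)^3+\frac{\theta_5}{16}(p_j-p_l)^5\Big]+O(n^7).$$

With $S_m=\sum_{j<l}(l-j)^m$, we obtain

$$E=\frac{\pi^2N(N^2-1)}{6L'^2}+\frac{4\pi^4\theta_3S_4}{L'^5}+\frac{4\pi^6\theta_5S_6}{L'^7}+O(n^8). \tag{26}$$

The first term is the hard-rod energy. Three-body physics does not enter at any displayed order.

As an illustration, we insert the zero-range formula $a(q)=-1/a_{3d}-\zeta(\frac12,1-\frac{q^2}2)/\sqrt2$, in the form quoted in Ref. [2]. It gives

$$\theta_3=-\frac{a^3}{3}-\frac{\zeta(3/2)}{4\sqrt2}.$$

At unitarity this is about $-0.83$, whereas the contact model gives $-0.37$ and hard rods give zero. Neither 1d model is therefore accurate at relative order $n^3$.

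## VI. Stability against cluster formation

In physical units, Eq. (13) bounds the energy width by

$$C\,\frac{\hbar^2n^2}{m}\,(na_\rho)\,(na_\rho+n|a|).$$

At any fixed gas parameter, including $na>0.35$, the state therefore survives for at least $c/(na_\rho)$ Fermi times $m/\hbar n^2$. The branch known from the 1d Bethe ansatz [5–7] thus persists in 3d.

It remains to prove Eqs. (12) and (14). The spectrum is discrete, so the gas-like level may be accidentally resonant with a cluster level. We show that such depths are rare. The method adapts spectral averaging and weak-$L^1$ estimates from localization theory [22,23]. Here the quasi-mode and its energy also depend on the averaging parameter.

Let $P$ be the projection onto $\Omega$, and put $\|\phi\|_+^2=\langle\phi,(T+U+\varepsilon^2P)\phi\rangle$.

**Lemma 3.** For small $\varepsilon$ and symmetric $\phi$,

$$\langle\phi,e^{-\kappa|z_{jl}|/2}\phi\rangle\le C\|\phi\|_+^2,\qquad \|\phi\|_+^2\ge(E_{TG}+c\varepsilon^2)\|\phi\|^2. \tag{27}$$

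*Proof.* Fix all variables except the relative coordinate of the pair, and split $\phi=\Pi\phi+\phi_\perp$. The gap of $A$ bounds $\|\phi_\perp\|^2$ by the kinetic energy. For $\psi=\Pi\phi$ we use

$$|\psi(z)|^2\le2|\psi(z')|^2+2|z-z'|\int|\psi'|^2.$$

Integrate this against $e^{-\kappa|z|/2}\,\Pi v(z')$. Since $\int v|\psi|^2\le2\int v|\phi|^2+C\|\phi_\perp\|^2$, the first inequality follows.

Suppose the second fails along a sequence of normalized states with $\varepsilon\to0$. Their transversely excited parts have norm $O(\varepsilon)$. After rescaling $z$ by $\varepsilon$, the remaining parts are bounded in the 1d energy norm. A subsequence therefore converges, weakly in that norm and strongly in $L^2$, to a normalized symmetric function $Y$.

By the first inequality, the rescaled mean square over a layer of width $\varepsilon$ around each coincidence plane is $O(\varepsilon)$. Hence $Y$ vanishes on these planes. The TG problem has a simple ground state and a rescaled gap $\Gamma>0$. The rescaled energy of $Y$, including the term $P$, therefore exceeds the TG value by at least $\min(\Gamma,1)$. For $c<\min(\Gamma,1)$, this contradicts lower semicontinuity. ∎

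Fix $s_0\in I$ and a small $d>0$, independent of $\varepsilon$. For $|s-s_0|\le2d$, Sec. IV provides holomorphic states $\Psi_s=\Omega+O(\varepsilon)$. Set

$$E_s=\frac{\langle\Psi_{\bar s},H_s\Psi_s\rangle}{\langle\Psi_{\bar s},\Psi_s\rangle},\qquad R_s=(H_s-E_s)\Psi_s.$$

The function $E_s$ is holomorphic, is real for real $s$, and equals $E_{TG}+O(\varepsilon^3)$. Cauchy's estimate gives $|\operatorname{Im}E_s|\le C\varepsilon^3|\operatorname{Im}s|$ for $|s-s_0|\le d$.

In both geometries, $R_s=R_3+O(\varepsilon^5)$ with $\|e^{\kappa D/4}R_3\|\le C\varepsilon^4$. Lemma 3 therefore gives

$$|\langle\phi,R_s\rangle|\le C\varepsilon^4\|\phi\|_+. \tag{28}$$

Put $\tau=1/t$ and

$$K_s=H_s-E_s+\varepsilon^2P-i\tau.$$

Let $M=s_0+d+1$. For $\operatorname{Im}s>0$ and $|s-s_0|\le d$, Lemma 3 gives

$$\operatorname{Re}\langle\phi,K_s\phi\rangle-\frac{M}{\operatorname{Im}s}\operatorname{Im}\langle\phi,K_s\phi\rangle\ge\|\phi\|_+^2-(E_{TG}+C\varepsilon^3)\|\phi\|^2\ge c\|\phi\|_+^2. \tag{29}$$

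Thus $|\langle\phi,K_s\phi\rangle|\ge c\,(\operatorname{Im}s)\|\phi\|_+^2$. The operator $K_s$ has compact resolvent, so it is invertible at these points. For real $s$ it is invertible because $\tau>0$.

The self-energy

$$\Sigma(s)=\langle R_{\bar s},K_s^{-1}R_s\rangle$$

is therefore holomorphic on the closed upper half-disc. On the diameter, $\operatorname{Im}\Sigma\ge0$. Off the diameter, Eqs. (28) and (29) give $|\Sigma|\le C\varepsilon^8/\operatorname{Im}s$, uniformly in $\tau$.

On the semicircle, $|d^2-(s-s_0)^2|=2d\operatorname{Im}s$. For a suitable $C_1$, the function

$$Z(s)=[d^2-(s-s_0)^2]\,\Sigma(s)+iC_1\varepsilon^8$$

thus has nonnegative imaginary part on the whole boundary, and hence inside. Also $|Z(s_0+id/2)|\le C\varepsilon^8$.

For $\mu>0$, the function $\operatorname{Re}[Z/(Z+i\mu)]$ is harmonic and lies between $0$ and $|Z|/\mu$. It is at least $1/2$ wherever $|Z|\ge\mu$. Harmonic measure from $s_0+id/2$ has density bounded below on the middle half of the diameter. It follows that

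$$\operatorname{meas}\{s\in\mathbb R:|s-s_0|\le d/2,\ |\Sigma(s)|\ge\mu\}\le C\varepsilon^8/\mu. \tag{30}$$

Finally, take $s$ real and put $\xi=K_s^{-1}R_s$ and $\nu=\varepsilon^2\langle\Omega,\xi\rangle$. Then

$$\tau\|\xi\|^2=\operatorname{Im}\Sigma,\qquad (H-E)(\Psi-\xi)=\nu\Omega-i\tau\xi.$$

Take the inner product of the second identity with $\Psi$. Since $\langle R_s,\Psi\rangle=0$ and $\langle\Psi,\Omega\rangle=1+O(\varepsilon)$, we obtain $|\nu|\le C(|\Sigma|+\tau\|\xi\|)$. Duhamel's formula for $\Psi-\xi$ now gives

$$\Delta(t)^{1/2}\le C\big(\|\xi\|+t|\nu|\big)\le C\big(\sqrt{t|\Sigma|}+t|\Sigma|\big).$$

Hence $\Delta(t)>\delta$ requires $|\Sigma|\ge c\delta/t$. By Eq. (30), this happens on a set of measure at most $C\varepsilon^8t/\delta$. Finitely many such intervals cover $I$, which proves Eqs. (12) and (14) and completes both theorems. ∎

Averaging the squared norm in Eq. (10) over $t'$ shows that the spectral weight of $\Psi$ outside $[E-1/t,E+1/t]$ is at most $4\Delta(t)$. For most depths, the state is thus concentrated on exact 3d levels within $O(\varepsilon^8)$ of $E$.

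The results also apply to a gas prepared in the TG state $\Omega$ and then exposed to the attraction, because

$$|\langle\Omega,e^{-itH}\Omega\rangle|\ge1-\Delta(t)^{1/2}-C\varepsilon.$$

## VII. Conclusions

We have shown that the gas-like state of attractive quasi-1d bosons is a long-lived state of the full 3d Hamiltonian. In a harmonic trap its energy is that of hard rods, with relative error $O(\lambda^{3/2})$. For most well depths it survives for at least of order $\lambda^{-3}$ axial periods. On a ring, two-body scattering fixes its energy through relative order $(na_\rho)^5$. For most depths its inverse lifetime is at most of order $(na_\rho)^6$ in Fermi units. This is the power predicted by the recombination threshold law [13,14], although we have not proved a matching lower bound on the decay.

These results prove the hard-rod picture of Ref. [2] with recombination included. They also show that the value $na\simeq0.35$ found there is not a stability limit of the homogeneous 3d gas in a sufficiently tight guide.

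The constants depend on $N$ and on the shape of the potential, so neither the thermodynamic limit nor the zero-range limit is taken. Gas parameters of order one are treated only on the ring. The corresponding problem in a harmonic trap is not settled here.
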